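\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\def\la{\longrightarrow}
\def\ka{\kappa}
\def\Om{\Omega}
\def\De{\Delta}
\def\ZZ{\mathbb{Z}}
\def\ac{\mathcal{A}}
\def\bc{\mathcal{B}}
\def\ec{\mathcal{E}}
\def\gc{\mathcal{G}}
\def\hc{\mathcal{H}}
\def\kc{\mathcal{K}}
\def\mc{\mathcal{M}}
\def\pc{\mathcal{P}}
\def\qc{\mathcal{Q}}
\def\ad{\mathrm{ad}}
\def\pac{\mathcal{P}^{\mathrm{ad}}}
\def\Xcr{X_{\mathrm{cr}}}
\def\Xinf{X_{(\infty)}}
\def\Spec{\operatorname{Spec}}
\def\Lie{\operatorname{Lie}}
\def\pf{\noindent{\bf Proof:} }
\def\fin{\begin{flushright}$\Box$\end{flushright}}

\begin{document}

\title{Bianchi identities and integrability for higher gerbes}
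\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two classical facts account for the place of curvature in differential geometry. First, a connection whose curvature vanishes can be integrated. In algebraic geometry this is the theorem of Grothendieck and Berthelot, according to which an integrable connection on a module over a smooth scheme extends uniquely to a divided power stratification (\cite{BO} theorem 4.8). Secondly, on a formal disc the curvature is subject to no constraint other than the Bianchi identity (see \cite{Kap} \S 4.4).

\bigskip

For non-abelian gerbes, the curvature and its Bianchi identity were found by Breen and Messing. Let $\pc$ be a gerbe on an $S$-scheme $X$, with a connection and a curving. Their main theorem (\cite{BM} theorem 4.4) attaches to it a quadruple $(\mu,\kc,\ka,\Om)$ with values in the gauge stack $\pac$, in which $\ka$ is the fake curvature and $\Om$ the 3-curvature, and shows that it satisfies the two identities \eqref{I}, \eqref{II} recalled below. It does not tell us whether every solution of these identities comes from a gerbe, nor what follows from the vanishing of $\ka$ and $\Om$.

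\bigskip

We answer both questions, for $n$-gerbes with $n$ arbitrary and over an arbitrary base $S$. We first extend the theorem of Breen and Messing to all higher stacks with connection (theorem \ref{th:bianchi}): the whole hierarchy of curvatures and Bianchi identities amounts to an \emph{integrable} connection on the classifying stack $B\pac$. Suppose now that $X/S$ is smooth, and consider $n$-gerbes whose homotopy sheaves are group schemes. These need not be flat or of finite type. We prove the following.

\medskip

{\it i}) Such an $n$-gerbe with vanishing curvatures is the same thing as a crystal of $n$-gerbes, in other words an $n$-gerbe with a divided power stratification (theorems \ref{th:int} and \ref{th:gerbe}).

\medskip

{\it ii}) The Bianchi identities are sufficient, as well as necessary, on every formal divided power disc. A solution which is realized at the centre of the disc is realized, in an essentially unique way, on the whole disc. Its global realizations are the horizontal sections of a crystal (theorem \ref{th:conv}). The connections of order $k$ on the disc are freely parametrized by closed $(k+1)$-forms (theorem \ref{th:normal}).

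\medskip

{\it iii}) If $\pc$ is a gerbe whose groups are reductive with smooth centre, and if $2$ is invertible, the converse holds globally. The construction of Breen and Messing is then an equivalence between connections on $\pc$ and quadruples satisfying their two identities (theorem \ref{th:red}).

\medskip

Examples in \S\ref{counter} mark the limits of these statements. Assertion {\it i}) fails if $X$ is singular, or if arbitrary sheaves of groups are allowed. Assertion {\it iii}) fails in characteristic $2$, even locally for the \'etale topology.

\bigskip

The closest earlier results are in characteristic zero and rest on Lie theory. On manifolds, Bianchi identities in all degrees are known for $L_\infty$-valued forms \cite{SSS} and for connections on simplicial principal bundles \cite{Bor}. Kapranov classified ordinary connections on a formal disc \cite{Kap} and studied higher ones in \cite{Kap2}. Bunk, M\"uller, Nuiten and Szabo \cite{BMNS} define connections of every order in derived differential geometry, and relate them to truncations of the de Rham stack. Our $k$-connections are the combinatorial counterpart of theirs. In non-abelian Hodge theory, descent to the de Rham stack \cite{Sim}, or to its sheared form in characteristic $p$ \cite{Barz}, serves as the definition of a flat structure on a stack, and {\it i}) shows that this agrees with the first order definition of \cite{BM}. We know of no earlier converse to the theorem of Breen and Messing, and of no earlier form of {\it i}) for non-abelian gerbes outside characteristic zero.

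Several ideas are borrowed. Equations \eqref{I}, \eqref{II} have the shape of Breen's cocycle conditions for a 2-gerbe (\cite{Br} \S 6), and section \ref{sec:bianchi} takes this resemblance literally. The image of a classifying map is used in the theory of higher Atiyah groupoids (see \cite{Nar}). Our linearity condition is a weak form of the conditions of Schlessinger \cite{Sch}, Kock \cite{Ko} and \cite{cdf}, and lemma \ref{lem:fibre} elaborates Schlessinger's torsor of liftings. The recovery of an object from the horizontal sections of its jets is modelled on Grothendieck's linearization (\cite{BO} \S 6).

\bigskip

The text is arranged as follows. Section \ref{sec:simp} fixes the infinitesimal notions, and section \ref{sec:bianchi} contains the Bianchi identities, whose proof is formal. The main work is in section \ref{sec:poinc}, where we prove a non-abelian Poincar\'e lemma without using an obstruction theory or a cotangent complex. In section \ref{sec:gerbes} we show that it applies to higher gerbes, to their gauge stacks and to the classifying stacks of the latter, none of which need be algebraic. The converse follows in section \ref{sec:conv}, and the last section is devoted to special cases.

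\section{Infinitesimal simplices and divided powers}
\label{sec:simp}

\subsection{}
By a stack we mean a sheaf of spaces on the affine $S$-schemes, for the \'etale topology. We use the standard properties of an $\infty$-topos (\cite{HTT} chapters 6 and 7). Colimits commute with base change, and a stack over a colimit is a compatible system of stacks over its terms. Each pullback functor $f^*$ has a right adjoint $f_*$. Each morphism factors uniquely as an effective epimorphism followed by a monomorphism. The functor $\gc\mapsto B\gc$ identifies group stacks with pointed connected stacks.

For a stack $\pc$ over $Y$ and a morphism $T\to Y$, we denote by $\pc(T)$, or by $\pc(A)$ if $T=\Spec A$, the space of sections of $\pc$ above $T$. The gauge stack $\pac$ is the group stack of self-equivalences of $\pc$ over $Y$. An $n$-gerbe is a stack which is $n$-truncated, locally non-empty and locally connected. We let $\mc$ be the stack, in a larger universe, for which $\mc(T)$ is the space of all stacks over $T$. The letter $R$ always denotes the ring of an affine $S$-scheme, and $M_R:=R\otimes_\ZZ M$.

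\subsection{}
A \emph{test ring} is a commutative ring $W=\bigoplus_{j\geq0}W_j$, graded by weights and free of finite rank over $\ZZ$, with $W_0=\ZZ$, and whose augmentation ideal $W_+$ is stable under the operations $x\mapsto x^m/m!$. These extend to nilpotent divided powers on $(W_+)_R$ (\cite{BO} \S 3). Examples are the truncations $W_{\leq N}$ of a test ring, and the split square zero extensions $\ZZ\oplus M$ with $M$ free of finite rank and of positive weight. A \emph{test square} is a cartesian square
\begin{equation}
\label{square}
W=W'\times_{W'''}W''
\end{equation}
of test rings and graded homomorphisms in which $W'\to W'''$ is onto. It remains cartesian when tensored with $R$.

\begin{definition}
A stack $\pc$ over $Y$ is PD-linear if, for every test square \eqref{square}, every $R$ and every $S$-morphism $\Spec W_R\to Y$, the map
\[\pc(W_R)\la\pc(W'_R)\times_{\pc(W'''_R)}\pc(W''_R)\]
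is an equivalence.
\end{definition}

Schemes, algebraic spaces and algebraic stacks over a scheme $Y$ are PD-linear, since they preserve all fibre products of rings in which one map is onto with nilpotent kernel (\cite{SP}, chapter \emph{Artin's axioms}, section \emph{Pushouts and stacks}). The condition is stable under base change and under limits. The rings $R$ and $W_R$ have the same small \'etale site, so that the condition may be read as an equivalence of sheaves on this site. It can therefore be checked locally on $R$, and also after pullback by an effective epimorphism $Y'\to Y$.

\subsection{}
\label{simplices}
Let $X$ be an $S$-scheme. We write $\De^m_X$ for the scheme of infinitesimal $m$-simplices of \cite{cdf}. If $d^{ij}b:=b(x_j)-b(x_i)$, it is the subscheme of $X^{m+1}$ defined near the diagonal by the products $d^{ij}b\,d^{ij}c$ and $d^{0i}b\,d^{0j}b$, for functions $b,c$ on $X$. Pullbacks by the projections of $\De^m_X$ are indicated by subscripts.

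Suppose that $X/S$ is smooth of relative dimension $r$, with \'etale coordinates $t_1,\dots,t_r$. Let
\[\Lambda^m=\bigoplus_j\wedge^j\ZZ^m\otimes\wedge^j\ZZ^r\]
be the subring of the exterior algebra on $e_1,\dots,e_m,\theta_1,\dots,\theta_r$ generated by the elements $\xi_{ia}:=e_i\theta_a$, to which we give weight one. Setting $\xi_{ia}=d^{0i}t_a$, we have
\begin{equation}
\label{coord}
\De^m_X=X\times\Spec\Lambda^m.
\end{equation}
Indeed, the defining relations hold in $\Lambda^m$, and they reduce every non-zero monomial, up to sign, to one in which both series of indices increase strictly. These monomials form a basis of $\Lambda^m$. Since the $\xi_{ia}$ have square zero, $\Lambda^m$ is a test ring.

Let $\ZZ\langle t\rangle$ be the divided power algebra on $t_1,\dots,t_r$, and let
\[V:=\varinjlim_N\,\Spec\ZZ\langle t\rangle_{\leq N}\]
be the \emph{divided power disc}. It is a group under addition, and its action by translations on affine space lifts uniquely to $X$. Let $D^m_X$ be the union of the nilpotent divided power neighbourhoods of the diagonal in $X^{m+1}$. Then $D^\bullet_X$ is the nerve $X\times V^\bullet$ of this action (\cite{BO} \S 3). The divided powers of $\Lambda^\bullet$ define a simplicial map $\De^\bullet_X\to D^\bullet_X$. It does not depend on the coordinates, since these divided powers are characterized by $(d^{ij}b)^{[q]}=0$ for all $b$ and all $q\geq2$. It is therefore defined for every smooth $X/S$.

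If $X$ is any stack with an action of $V$, we take the nerve of the action and formula \eqref{coord} as the definitions of $D^\bullet_X$ and of its simplicial subobject $\De^\bullet_X$. The main example is the disc $X=V_S$ itself.

\subsection{}
Let $X_{(k)}$ be the colimit of the part of $\De^\bullet_X$ of degrees $\leq k$, and let $\Xinf$ and $\Xcr$ be the colimits of $\De^\bullet_X$ and $D^\bullet_X$. We obtain effective epimorphisms
\[X\la X_{(1)}\la X_{(2)}\la\cdots\la\Xinf\la\Xcr.\]
In characteristic zero $\Xcr$ is the de Rham stack of $X/S$. For $X=V_S$ we have $\Xcr=S$.

\begin{definition}
A $k$-connection on a stack $\pc$ over $X$ is a descent of $\pc$ to $X_{(k)}$. We speak of a connection if $k=1$, and of an integrable connection if $k=\infty$. A crystal is a stack over $\Xcr$.
\end{definition}

A connection is thus an equivalence $\epsilon:\pc_1\to\pc_0$ above $\De^1_X$, trivialized along the diagonal, as in \cite{BM} definition 4.1. Connections on group stacks will always respect the group law. If $\pc$ is a gerbe, a curving consists of an object $\ka$ of $\pac_0$ above $\De^2_X$ and a 2-arrow
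\[K:\ka\,\epsilon_{02}\Longrightarrow\epsilon_{01}\,\epsilon_{12},\]
and the 3-curvature $\Om$ measures the incompatibility of the four pullbacks of $K$ to $\De^3_X$. Since gerbes form a 2-groupoid, a 2-connection is a curving pair $(\epsilon,K)$ with $\ka=1$, and an integrable connection is such a pair for which also $\Om=1$.

All these data are understood to be trivialized compatibly along the degeneracy maps. In \cite{BM} they are trivialized on the union of the degenerate faces. For smooth $X$ and a PD-linear gauge stack this is the same thing, since the union is obtained from the faces by successive test squares.

\section{The Bianchi identities in all degrees}
\label{sec:bianchi}

\subsection{}
In this section $X$ is an arbitrary $S$-scheme, or a stack with an action of $V$.

\begin{definition}
A Bianchi datum on a group stack $\gc$ over $X$ is a pair $(\bc,\sigma)$, where $\bc$ is a descent of $B\gc$ to $\Xinf$, and $\sigma$ is an extension of the base point of $B\gc$ to a section of $\bc$ above $X_{(1)}$.
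\end{definition}

The loops at $\sigma$ define a connection $\mu$ on $\gc$. The rest of the datum may be unwound by means of the homotopy coherent nerve (\cite{HTT} \S 1.1.5). The descent of $B\gc$ provides, above each $\De^m_X$, an $(m-1)$-dimensional cube $\kc_{0\ldots m}$ of equivalences $B\gc_m\to B\gc_0$, with $\kc_{01}=B\mu$. For $0<i<m$, its two faces in the $i$th direction are $\kc_{0\ldots\hat\imath\ldots m}$ and $\kc_{0\ldots i}\circ\kc_{i\ldots m}$. Evaluating at the base point, we obtain a cube $\ka_{0\ldots m}$ in $B\gc_0$, whose vertices are identified by $\sigma$ with the base point. This is an $(m-2)$-arrow of $\gc_0$, the \emph{$m$-curvature}. Its boundary is formed by the faces
\begin{equation}
\label{faces}
\ka_{0\ldots\hat\imath\ldots m}\qquad\text{and}\qquad\kc_{0\ldots i}(\ka_{i\ldots m})\qquad(0<i<m),
\end{equation}
and these relations are the higher Bianchi identities. If $\gc$ is $n$-truncated, the data stop at $m=n+2$, and what remains is one equation above $\De^{n+3}_X$.

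\subsection{}
Let $\gc$ be 1-truncated, in other words a $gr$-stack. Following \cite{BM}, we call \emph{quadruple} on $\gc$ the data of a connection $\mu$, of an object $\ka$ of $\gc_0$ and a monoidal transformation $\kc:i_\ka\,\mu_{02}\Rightarrow\mu_{01}\mu_{12}$ above $\De^2_X$, and of an arrow
\[\Om:\mu_{01}(\ka_{123})\,\ka_{013}\la\ka_{012}\,\ka_{023}\]
above $\De^3_X$, which satisfy
\begin{align}
\label{I}
\kc_{012}\;\kc_{023}\;j_\Om&=\mu_{01}(\kc_{123})\;{}^{\mu_{01}(\ka_{123})}\kc_{013},\\
\label{II}
\Om_{0123}\;{}^{\mu_{01}(\ka_{123})}\Om_{0134}\;\mu_{01}(\Om_{1234})&={}^{\ka_{012}}\Om_{0234}\;\{\kc_{012},\ka_{234}\}^{-1}\;{}^{\mu_{01}\mu_{12}(\ka_{234})}\Om_{0124}.
\end{align}
Here $i_\ka$ and $j_\Om$ denote conjugation by an object and by an arrow, upper left indices denote whiskering, and $\{\kc,g\}:\ka\,\mu_{02}(g)\to\mu_{01}\mu_{12}(g)\,\ka$ is the arrow deduced from $\kc(g)$. An isomorphism of quadruples consists of a monoidal transformation $\mu'\Rightarrow\mu$ and an arrow $\ka'\to\ka$, compatible with the two remaining terms.

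\begin{lemma}
\label{lem:dict}
Bianchi data on a $gr$-stack $\gc$ are the same as quadruples on $\gc$.
\end{lemma}

\pf Pointed maps $B\gc\to B\gc'$ correspond to monoidal functors. An unpointed homotopy from $Bu$ to $Bv$ is a pair $(\ka,\kc)$, with $\ka$ its value at the base point and $\kc:i_\ka u\Rightarrow v$ a monoidal transformation. A homotopy from $(\ka,\kc)$ to $(\ka',\kc')$ is an arrow $a:\ka\to\ka'$ with $\kc'j_a=\kc$, and there are no further homotopies. Hence the datum above $\De^2_X$ is a pair $(\ka,\kc)$, and the square above $\De^3_X$ is an arrow $\Om$ satisfying \eqref{I}. The commutativity of the cube above $\De^4_X$ can be tested at the base point. By \eqref{faces}, its faces there are $\Om_{0234}$, $\Om_{0134}$, $\Om_{0124}$, and opposite to these $\mu_{01}(\Om_{1234})$, $\{\kc_{012},\ka_{234}\}$, $\Om_{0123}$. It therefore commutes precisely when \eqref{II} holds. Isomorphisms are read off from the same dictionary.
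\fin

\subsection{}
The main theorem of \cite{BM} is the case of gerbes in part {\it i}) of the following statement.

\begin{theorem}
\label{th:bianchi}
{\it i}) A connection $\epsilon$ on an arbitrary stack $\pc$ over $X$ determines a Bianchi datum $\beta(\pc,\epsilon)$ on $\pac$. If $\pc$ is a gerbe and $K$ is any curving, it is the quadruple attached in \cite{BM} to $(\epsilon,K)$.

\medskip

{\it ii}) Let $\beta=(\bc,\sigma)$ be a Bianchi datum. Call realization of $\beta$ a stack with connection $(\pc,\epsilon)$, together with an equivalence of pairs $\beta\simeq\beta(\pc,\epsilon)$. The space of realizations is equivalent to the space of monomorphisms $\bc\to\Xinf\times\mc$ over $\Xinf$.
\end{theorem}

\pf The image of the map $X\to X\times\mc$ defined by $\pc$ is $B\pac$. It is the substack of those pairs $(x,\qc)$ for which $\qc$ is locally equivalent to $x^*\pc$. Because $\epsilon$ exists, its two pullbacks to $\De^1_X\times\mc$ are equal. So are, consequently, its $m+1$ pullbacks to $\De^m_X\times\mc$. It therefore descends to a substack $\bc$ of $\Xinf\times\mc$. The pair $(\pc,\epsilon)$ defines a map
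\[c:X_{(1)}\la\Xinf\times\mc.\]
This factors through $\bc$, since its restriction to $X$ does, and so provides $\sigma$.

Let $\pc$ be a gerbe. Inside $\mc$, the transition maps of $\bc$ and all their homotopies are identities, and the base points $\pc_i$ are joined by the paths $\epsilon_{ij}$. Thus $\mu$ is conjugation by $\epsilon$. The value at the base point of the homotopy above $\De^2_X$ is a loop $\ka$ with a 2-arrow $K:\ka\,\epsilon_{02}\Rightarrow\epsilon_{01}\epsilon_{12}$. Such a pair is unique up to unique isomorphism, and $\kc$ is conjugation by $K$. Finally, the homotopy above $\De^3_X$ is the identity, so that $\Om$ is the arrow which identifies with each other the two composite 2-arrows
\[\mu_{01}(\ka_{123})\,\ka_{013}\,\epsilon_{03}\Longrightarrow\epsilon_{01}\epsilon_{12}\epsilon_{23}\Longleftarrow\ka_{012}\,\ka_{023}\,\epsilon_{03}\]
built from $K$. These are the definitions of \cite{BM} \S 4.1.

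For {\it ii}), consider the triples $(\bc,\sigma,\iota)$ in which $\bc$ is connected over $\Xinf$, $\sigma$ is a section above $X_{(1)}$, and $\iota:\bc\to\Xinf\times\mc$ is a monomorphism over $\Xinf$. Since $\bc$ is connected, $\sigma:X_{(1)}\to\bc$ is an effective epimorphism, so that such a triple is the image factorization of $c=\iota\sigma$. Conversely, we have just seen that the image of any $c$ is connected over $\Xinf$. The space of triples is therefore equivalent to the space of stacks with connection. We conclude by taking the fibre above $\beta$.
\fin

\section{Integrable connections and crystals}
\label{sec:poinc}

\subsection{}
\label{lifting}
Fix an integer $k\geq1$. In this paragraph, cosimplicial objects are truncated in degrees $\leq k$, and $\lim$ is the homotopy limit over these degrees. Let $W^\bullet$ be a cosimplicial test ring of weights $\leq N$, with $N\geq1$, and set $I^\bullet:=W^\bullet_N$ and $\overline W{}^\bullet:=W^\bullet_{\leq N-1}$. We write $\partial^0,\partial^1$ and $s$ for the cofaces and the codegeneracy between degrees $0$ and $1$.

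Let $\pc$ be a PD-linear stack over the colimit of $\Spec W^\bullet_R$. Let $y$ be a point of $\lim\pc(\overline W{}^\bullet_R)$, and $o\in\pc(R)$ its image under the augmentation. For a free abelian group $M$ of finite rank, placed in weight $N$, let $T(M)$ be the fibre of $\pc(R\oplus M_R)\to\pc(R)$ at $o$. Let $BT(M)$ be the realization of the simplicial space $T(M^{\bullet})$ obtained by applying $T$ to the nerve of $M$.

By PD-linearity $T$ preserves finite products, and hence so does $BT$. Being defined on an additive category, $BT$ is the zeroth space of an additive functor to spectra. The Bousfield--Kan spectral sequence \cite{BK} for the limit of these spectra is finite, and its $E_1$ term is the tensor product of the normalized complex of $I^\bullet$, in degrees $0$ to $k$, with $\pi_*BT(\ZZ)$. It follows that
\begin{equation}
\label{additive}
\parbox{0.82\textwidth}{\it a map $J^\bullet\to I^\bullet$ which is a homotopy equivalence on normalized complexes induces an equivalence $\lim BT(J^\bullet)\simeq\lim BT(I^\bullet)$.}
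\end{equation}

\begin{lemma}
\label{lem:fibre}
Suppose that $\partial^0-\partial^1:I^0\to I^1$ is split injective. Then the fibre at $y$ of
\[\lim\pc(W^\bullet_R)\la\lim\pc(\overline W{}^\bullet_R)\]
is equivalent, naturally in $W^\bullet$, to the space of paths between two points of $\lim BT(I^\bullet)$.
\end{lemma}

\pf The fibre in question is $\lim F^\bullet$, where $F^m$ is the fibre of $\pc(W^m_R)\to\pc(\overline W{}^m_R)$ at the component $y^m$ of $y$.

We first show that the $F^m$ are not empty. It is enough to treat $F^0$. Let $h$ be a retraction of $\partial^0-\partial^1$, and set $\rho:=h(1-\partial^1s):I^1\to I^0$. Then $\rho\,\partial^0=1$ and $\rho\,\partial^1=0$. The quotient $W':=W^1/\ker\rho$ is a test ring, which is an extension of $\overline W{}^1$ by $I^0$. Since $\rho\,\partial^1=0$, the map $\partial^1:W^0\to W'$ factors through $\overline W{}^0$. It thus sends $y^0$ to a point $z\in\pc(W'_R)$, which lifts $\partial^1y^0\simeq y^1\simeq\partial^0y^0$. Since $\rho\,\partial^0=1$, the map $\partial^0$ yields a test square
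\[W^0=W'\times_{\overline W{}^1}\overline W{}^0.\]
By PD-linearity, the pair $(z,y^0)$ comes from a point of $F^0$.

We now drop the index $m$. Let $W[q]$ be the fibre product of $q+1$ copies of $W$ over $\overline W$, viewed as a $W$-algebra by the diagonal. Let $a\mapsto\bar a\in\ZZ$ be the augmentation. Since $W_+I=0$, the formula
\[(a_0,\dots,a_q)\longmapsto(\bar a_0;\,a_1-a_0,\dots,a_q-a_{q-1})\]
defines a homomorphism of $W$-algebras $W[q]\to\ZZ\oplus I^{\oplus q}$. It is simplicial in $q$, the target being formed from the nerve of $I$. Together with any one of the $q+1$ projections, it identifies $W[q]$ with $W\times_\ZZ(\ZZ\oplus I^{\oplus q})$. We apply $\pc$ and take fibres at $y$ and $o$. By PD-linearity we obtain a map of simplicial spaces
\[F^{\times(q+1)}\la T(I^{\oplus q})\]
which, together with any one of the projections, identifies its source with $F\times T(I^{\oplus q})$. All the naturality squares of this simplicial map are therefore cartesian. By descent, $F$ is the fibre product over $BT(I)$ of $T(0)=*$ and of the realization of $F^{\times(\bullet+1)}$. This realization is contractible because $F$ is not empty. Hence
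\[F^m\simeq *\times_{BT(I^m)}*,\]
naturally in $m$ and in $W^\bullet$, and it remains to pass to the limit.
\fin

\subsection{}
\label{derham}
We apply this to the disc. Let $C^m:=\ZZ\langle t\rangle\otimes\Lambda^m$, graded by total weight. This is a cosimplicial graded ring, each $C^\bullet_{\leq N}$ is a cosimplicial test ring, and
\[\De^\bullet_{V_R}=\varinjlim_N\,\Spec(C^\bullet_{\leq N})_R.\]
As in \cite{cdf}, the normalized complex of $C^\bullet$ is a de Rham complex. Indeed, the codegeneracies kill in turn the vectors $e_1,e_2-e_1,\dots,e_m-e_{m-1}$. The intersection of their kernels is thus spanned by the elements $f(t)\,\xi_{1a_1}\cdots\xi_{ma_m}$, which we identify with the forms $f\,dt_{a_1}\cdots dt_{a_m}$. The coboundary of such an element is normalized, and so has degree $m+1$ in the $\xi$. The only coface which raises this degree is the zeroth, whose value is
\[f(t+\xi_1)\,(\xi_{2a_1}-\xi_{1a_1})\cdots(\xi_{m+1,a_m}-\xi_{1a_m}).\]
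The part of degree $m+1$ of this expression is the exterior derivative.

The normalized complex is therefore the divided power de Rham complex $\Om^\bullet_V$. This is the tensor product of $r$ complexes in one variable, in each of which $d\,t^{[j]}=t^{[j-1]}dt$. Its part of weight $N$ is thus contractible for every $N\geq1$, and lies in degrees $\leq r$. In particular $C^\bullet_{\leq N}$ satisfies the hypothesis of lemma \ref{lem:fibre}. We obtain the following Poincar\'e lemma.

\begin{proposition}
\label{prop:poinc}
Let $\max(1,r)\leq k\leq\infty$, and let $\pc$ be a PD-linear stack over $Y:=(V_R)_{(k)}$. Restriction to the origin is an equivalence $\pc(Y)\simeq\pc(R)$.
\end{proposition}

\pf The case $k=\infty$ follows from the others by passage to the limit. For $k$ finite, $\pc(Y)$ is the limit over $N$ of the tower $\lim\pc((C^\bullet_{\leq N})_R)$, whose term for $N=0$ is $\pc(R)$. Since $k\geq r$, truncation in degrees $\leq k$ does not alter the normalized complex of $C^\bullet_N$. By \eqref{additive}, $\lim BT(C^\bullet_N)$ is contractible for $N\geq1$. By lemma \ref{lem:fibre}, all fibres of all the maps in the tower are contractible.
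\fin

\subsection{}
We can now integrate connections.

\begin{theorem}
\label{th:int}
Let $X$ be a smooth $S$-scheme of relative dimension $r$, or a stack with an action of $V$, and let $\max(1,r)\leq k\leq\infty$. Pullback by $f:X_{(k)}\to\Xcr$ is an equivalence between the $\infty$-category of PD-linear crystals and that of PD-linear stacks on $X$ with a $k$-connection.
\end{theorem}

\pf Let $\pc$ be PD-linear over $X_{(k)}$. Consider a point $x:\Spec R\to X$, which in the smooth case we take to lie in a coordinate chart. The fibre product $X\times_{\Xcr}\Spec R$ is the disc $V_R$, mapped to $X$ by the orbit of $x$. By \eqref{coord}, the pullback of $\De^\bullet_X$ is $\De^\bullet_{V_R}$. Hence
\[X_{(k)}\times_{\Xcr}\Spec R=(V_R)_{(k)}.\]
The value at $x$ of the counit $f^*f_*\pc\to\pc$ is therefore the restriction map of proposition \ref{prop:poinc}. Such points $x$ cover $X_{(k)}$, so the counit is an equivalence. In particular $f_*\pc$ is PD-linear, as this can be checked after pullback by $f$.

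If $\qc$ is a PD-linear crystal, the counit for $f^*\qc$ is an equivalence. By the triangle identity, $f^*$ takes the unit $\qc\to f_*f^*\qc$ to an equivalence. Since $f$ is an effective epimorphism, the unit is itself an equivalence.
\fin

The case $r=k=1$ of the theorem gives information on connections which are not integrable.

\begin{corollary}
\label{cor:const}
Let $X$ be a smooth $S$-scheme with \'etale coordinates, or the disc $V_S$, and let $\pc$ be a PD-linear stack on $X$ with a connection. The two pullbacks of $\pc$ to $D^1_X$ are equivalent. For every test ring $W$ and every $u:\Spec W_R\to X$, with restriction $x$ to $\Spec R$, the stack $u^*\pc$ is equivalent to the base change of $x^*\pc$ from $R$ to $W_R$. The same holds for group stacks.
\end{corollary}

\pf The group $V$ is a product of $r$ one-dimensional discs. The connection restricts to a connection for the action of each of these on $X$, so that by the theorem $\pc$ is equivariant under each factor. Composing the $r$ resulting equivalences, we find that the pullbacks of $\pc$ by the action and by the projection $X\times V\to X$ are equivalent.

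We next have $u=v\cdot x$ for some $v\in V(W_R)$. This is clear for the disc. In the smooth case we take for $v$ the differences $u^*t_a-x^*t_a\in(W_+)_R$ with their divided powers. Then $u$ and $v\cdot x$ have the same coordinates and agree on $\Spec R$, so they are equal. Finally, the equivalence of the theorem preserves products, and hence group objects.
\fin

\section{Higher gerbes and their gauge stacks}
\label{sec:gerbes}

\subsection{}
In this section and the next, $X$ is a smooth $S$-scheme or the disc $V_S$. This includes the case $X=S$, in which every stack has a trivial connection. For a group stack $\gc$ over $\Spec R$, we denote by $\Lie(\gc,M)$ the fibre at $1$ of $\gc(R\oplus M_R)\to\gc(R)$. If $\gc$ is PD-linear, this preserves finite products in $M$, and the test square $\ZZ\oplus W_j=W_{\leq j}\times_{W_{\leq j-1}}\ZZ$ gives a fibre sequence
\begin{equation}
\label{liefib}
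\Lie(\gc,W_j)\la\gc((W_{\leq j})_R)\la\gc((W_{\leq j-1})_R).
\end{equation}
The next lemma replaces all smoothness and flatness hypotheses on our groups.

\begin{lemma}
\label{lem:exp}
Let $\gc$ be a PD-linear group stack on $X$ with a connection, and $W\to W'$ a surjection of test rings. For every morphism from $\Spec W_R$ to a coordinate chart of $X$ (or to $X=V_S$), the map $\pi_0\,\gc(W_R)\to\pi_0\,\gc(W'_R)$ is onto.
\end{lemma}

\pf By corollary \ref{cor:const} we may suppose that $\gc$ is defined over $R$. Let $\lambda\in\Lie(\gc,\ZZ e)$. Left translation by $\lambda^{-1}$ is a connection on the underlying constant stack $\gc$ over the one-dimensional disc. By proposition \ref{prop:poinc}, there is a section $g_\lambda(t)$ over this disc with $g_\lambda(0)\simeq1$ and $g_\lambda(t+e)\simeq\lambda\,g_\lambda(t)$. In particular $g_\lambda(e)\simeq\lambda$. For $a\in W_j$ with $j\geq1$, the divided powers of $a$ allow us to form $g_\lambda(a)\in\gc(W_R)$. Modulo weights $>j$, this is the image $\lambda(a)$ of $\lambda$ under $e\mapsto a$.

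Let $c\in\pi_0\,\gc(W'_R)$. After multiplication by an element of $\pi_0\,\gc(R)$, it is trivial in weight $0$. Suppose that it is trivial modulo weights $\geq j$. Choose a basis $(a'_i)$ of $W'_j$, and lifts $a_i\in W_j$. By \eqref{liefib}, $c$ is congruent modulo weights $>j$ to a product $\prod_i\lambda_i(a'_i)$. Dividing $c$ by the image of $\prod_ig_{\lambda_i}(a_i)$, we make it trivial modulo weights $>j$. The process ends after finitely many steps.
\fin

\begin{proposition}
\label{prop:lin}
{\it i}) If $\gc$ is a PD-linear group stack on $X$ with a connection, then $B\gc$ is PD-linear.

\medskip

{\it ii}) If $\pc$ is a PD-linear stack on $X$ with a connection, then $\pac$ is PD-linear, and so is $B\pac$.

\medskip

{\it iii}) Let $\pc$ be an $n$-gerbe with a connection on a smooth $S$-scheme $X$. Suppose that its homotopy sheaves, taken at local sections above an \'etale cover, are PD-linear. Then $\pc$ is PD-linear.
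\end{proposition}

\pf Fix a test square \eqref{square} and a morphism $\Spec W_R\to X$. Localizing on $R$, we may suppose that it lands in a chart. A stack $\mathcal{F}$ on $X$ defines four sheaves $\mathcal{F},\mathcal{F}',\mathcal{F}'',\mathcal{F}'''$ on the small \'etale site of $R$, one for each vertex of the square. Their formation commutes with homotopy sheaves and with the functor $B$.

{\it i}) The map $B\gc\to B\gc'\times_{B\gc'''}B\gc''$ is an equivalence on loops, since $\gc$ is PD-linear. Its target is connected, since $\pi_0\gc'\to\pi_0\gc'''$ is onto by lemma \ref{lem:exp}. It is therefore an equivalence.

{\it ii}) By corollary \ref{cor:const} we may suppose that $\pc$ is defined over $R$. For each vertex $U$ of the square, the monoid of endomorphisms of $\pc$ above $U_R$ is then
\[\mathrm{Map}_R(\pc\times_R\Spec U_R,\,\pc)=\lim_{\Spec R'\to\pc}\pc(U_{R'}).\]
These four monoids form a cartesian square, as a limit of cartesian squares. So do their invertible parts. Since $\pac$ inherits a connection, {\it i}) applies to it.

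{\it iii}) Working locally on $X$, we may choose a section $x$ of $\pc$ and a path from $\epsilon(x_1)$ to $x_0$ above $\De^1_X$. After correcting this path by a loop pulled back from $X$, it is trivial along the diagonal. The pointed stack $(\pc,x)$ then descends to $X_{(1)}$, so that each group $\pi_m:=\pi_m(\pc,x)$ has a connection. By lemma \ref{lem:exp}, $\pi_m'\to\pi_m'''$ is onto for all $m\geq1$. The Mayer--Vietoris sequence now shows that $\pc'\times_{\pc'''}\pc''$ is connected, with homotopy sheaves $\pi'_m\times_{\pi'''_m}\pi''_m=\pi_m$. The map from $\pc$ to this fibre product is thus a map of connected $n$-truncated objects which is bijective on homotopy sheaves, and so is an equivalence.
\fin

\subsection{}
Part {\it iii}) and theorem \ref{th:int} together give the integrability theorem for gerbes.

\begin{theorem}
\label{th:gerbe}
Let $X$ be smooth over an arbitrary scheme $S$, and let $\pc$ be an $n$-gerbe on $X$ whose homotopy sheaves are locally representable by group schemes or group algebraic spaces. The space of integrable connections on $\pc$ is equivalent to the space of crystal structures on $\pc$, and horizontal morphisms between such $n$-gerbes are the same as morphisms of crystals. For $n=1$, crystal structures on $\pc$ correspond to the curving pairs whose fake curvature and 3-curvature are trivial.
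\end{theorem}
\fin

Such a gerbe is in particular constant, together with its connection, on every disc. Its pullbacks by two $S$-morphisms $T\to X$ which agree modulo an ideal with nilpotent divided powers are canonically equivalent, since the two morphisms define a point of $D^1_X$.

\section{The converse to the Bianchi identities}
\label{sec:conv}

\subsection{}
By proposition \ref{prop:lin} {\it ii}), a Bianchi datum on $\gc$ can only be realized by a PD-linear stack if $\gc$ is PD-linear. We make no other assumption.

\begin{theorem}
\label{th:conv}
Let $X$ be a smooth $S$-scheme or the disc $V_S$, and let $\beta$ be a Bianchi datum on a PD-linear group stack $\gc$ over $X$. Let $\ec_X$ be the stack on $X$ of pairs consisting of a PD-linear stack $\qc$ and an equivalence of groups $\gc\simeq\qc^\ad$.

\medskip

{\it i}) The datum $\beta$ makes $\ec_X$ into a crystal $\ec$, and the space of realizations of $\beta$ by PD-linear stacks with connection is equivalent to $\ec(\Xcr)$.

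\medskip

{\it ii}) Let $X=V_S$. For every PD-linear stack $\qc$ on $S$ and every equivalence of $\qc^\ad$ with the fibre of $\gc$ at the origin, the space of PD-linear realizations of $\beta$ which extend these data is contractible. If $\qc$ is an $n$-gerbe, so is the realization.
\end{theorem}

\pf Write $\beta=(\bc,\sigma)$. The group $\gc$ carries the connection $\mu$, so that $B\gc$ is PD-linear by proposition \ref{prop:lin} {\it i}). By theorem \ref{th:int}, $\bc$ is the pullback of a crystal $\bc_{\mathrm{cr}}$. Let $\mc'\subset\mc$ be the substack of PD-linear stacks. For $T\to\Xcr$, let $\ec(T)$ be the space of monomorphisms
\[\bc_{\mathrm{cr}}\times_{\Xcr}T\la T\times\mc'\]
over $T$. When $T$ maps to $X$, such a monomorphism has source $B\gc$. It is then given by an object $\qc$ of $\mc'$ and an equivalence on loops $\gc\simeq\qc^\ad$. Thus $\ec$ restricts to $\ec_X$. By theorem \ref{th:bianchi} {\it ii}), the space of PD-linear realizations is $\ec(\Xinf)$, and we must show that
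\[\ec(\Xcr)\la\ec(\Xinf)\]
is an equivalence.

On both sides, a monomorphism consists of its image and of an equivalence onto this image. The image is determined by its restriction to $X$. This restriction is the substack $B\pac$ of $X\times\mc'$, where $\pc$ is the PD-linear stack with connection defined by $\sigma$. For any such $\pc$, corollary \ref{cor:const} shows that the two pullbacks of $B\pac$ to $D^1_X\times\mc'$ are equal. The substack thus descends uniquely to a substack $\bc'$ of $\Xcr\times\mc'$. Both spaces are therefore disjoint unions indexed by the same set of substacks $\bc'$. Their terms are the spaces of equivalences $\bc_{\mathrm{cr}}\simeq\bc'$ above $\Xcr$ and above $\Xinf$ respectively. Each $\bc'$ is PD-linear by proposition \ref{prop:lin} {\it ii}), so these terms agree by theorem \ref{th:int}. This proves {\it i}).

If $X=V_S$, the composite of the origin with $X\to\Xcr$ is an equivalence. Hence $\ec(\Xcr)$ is the value of $\ec_X$ at the origin. The realization is equivalent to $\qc\times X$ as a stack, by corollary \ref{cor:const}, and this proves {\it ii}).
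\fin

For example, let $G$ be any $S$-group scheme. The trivial gerbe $BG$ and its gauge stack, the $gr$-stack of $G$-bitorsors, are PD-linear by proposition \ref{prop:lin}. By lemma \ref{lem:dict}, every solution of \eqref{I}, \eqref{II} on the disc with values in this $gr$-stack is the quadruple of a curving pair on a $G$-gerbe trivialized at the origin, and this realization is essentially unique.

\subsection{}
Lemma \ref{lem:fibre} also allows us to list the connections on the disc. Let $S=\Spec R$ and $1\leq k<\infty$. Choose a graded complement $L$ to the closed forms in $\Om^k_V$. By \S\ref{derham}, $d$ maps $L$ isomorphically onto the group of closed $(k+1)$-forms. For a PD-linear group stack $\hc$ on $S$, set $\Lie(\hc,\widehat L):=\prod_N\Lie(\hc,L_N)$.

\begin{theorem}
\label{th:normal}
Let $\qc$ be a PD-linear stack on $S$, and $\hc:=\qc^\ad$. The space of PD-linear stacks on $V_S$, with a $k$-connection and an identification of the fibre at the origin with $\qc$, is equivalent to the $(k-1)$-fold loop space of $\Lie(\hc,\widehat L)$. A point $B$ of the latter corresponds to the constant stack, with the $k$-connection which is trivial in degrees $<k$ and equal to $B$ above $\De^k_{V_S}$.
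\end{theorem}

\pf By corollary \ref{cor:const}, the stacks in question are forms of $\qc$. The space to be computed is thus the fibre of $B\hc((V_S)_{(k)})\to B\hc(R)$, and $B\hc$ is PD-linear by proposition \ref{prop:lin}. We have $L\cdot L=0$ in $C^k$, and $L$ is killed by the codegeneracies. Hence the rings
\[E^m:=\ZZ\quad(m<k),\qquad E^k:=\ZZ\oplus L\]
form a truncated cosimplicial subring of $C^\bullet$. In weight $N\geq1$, the induced map of normalized complexes is the inclusion of $L_N$, placed in degree $k$, in the weight $N$ part of $\Om^0_V\to\cdots\to\Om^k_V$. This is a homotopy equivalence. By lemma \ref{lem:fibre}, \eqref{additive} and induction on $N$, all the maps
\[\lim B\hc((E^\bullet_{\leq N})_R)\la\lim B\hc((C^\bullet_{\leq N})_R)\]
are equivalences. The fibre of the left-hand side over the base point of $B\hc(R)$ is the limit of a truncated cosimplicial space which is contractible in degrees $<k$. It is therefore the $k$-fold loop space of the term of degree $k$, which is the $(k-1)$-fold loop space of $\Lie(\hc,L_{\leq N})$. We conclude by passing to the limit over $N$.
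\fin

Let $\qc=BG$. For $k=1$, the two theorems show that the quadruples on the disc are parametrized by closed 2-forms with values in the Picard groupoid $\Lie(\hc,\ZZ)$. For $k=2$, the loops in $\hc$ form the centre $Z$ of $G$, and the curving pair $(1,B)$ has 3-curvature $dB$ up to sign. Thus, among curving pairs on the disc with trivial fake curvature, the 3-curvature is a complete invariant, and every closed $\Lie Z$-valued 3-form occurs.

\section{Reductive gerbes and some counterexamples}

\subsection{}
For reductive groups there is no need to pass to a disc.

\begin{theorem}
\label{th:red}
Let $X/S$ be smooth, with $2$ invertible on $S$. Let $\pc$ be a gerbe on $X$ whose local groups are reductive group schemes with smooth centre. Then $\epsilon\mapsto\beta(\pc,\epsilon)$ is an equivalence from the space of connections on $\pc$ to the space of Bianchi data on $\pac$. In particular, every quadruple on $\pac$ is isomorphic to that of an essentially unique curving pair on $\pc$.
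\end{theorem}

\pf Reductive groups are \'etale locally split. After decomposing $X$ according to their type, and replacing $S$ by the image of $X$, we may suppose that $\pc$ is a form of $BG$, with $G$ split over $S$ and with smooth centre $Z$. Set $\hc:=(BG)^\ad$ and $\ac:=(B\hc)^\ad$. These are PD-linear by proposition \ref{prop:lin}. We have $\pi_2B\hc=Z$. Since $G\to G/Z$ is smooth, $\pi_1B\hc$ is the constant group $\Gamma$ of automorphisms of the based root datum (\cite{SGA3} XXIV 1.3).

We claim that $\Lie(\ac_R,\ZZ)$ is contractible for every $R$. It is a non-empty union of components of the space of first order deformations of the identity map of $B\hc_R$. These are the sections of the tangent stack $R'\mapsto B\hc(R'[e])$ over $B\hc_R$. Its fibres are pointed, and their only non-trivial homotopy sheaf is $\pi_2=\mathfrak z:=\Lie Z$. It is therefore enough to show that $H^i(B\hc_R,\mathfrak z)=0$ for $i\leq2$. Consider the spectral sequence
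\[H^a(\Gamma,\,H^b(K(Z,2)_R,\,\mathfrak z))\Longrightarrow H^{a+b}(B\hc_R,\,\mathfrak z).\]
The coefficient groups for $b=0,1,2$ are $\mathfrak z(R)$, $0$ and $\mathrm{Hom}(Z_R,\mathfrak z_R)$. The last of these vanishes, since $Z$ is diagonalizable and $\mathfrak z$ is a vector group. Let $w_0$ be the longest element of the Weyl group. Then $-w_0$ is a central element of $\Gamma$, and it acts on $\mathfrak z$ by $-1$, because the Weyl group acts trivially on $Z$. A central element acts trivially on group cohomology. Hence $H^a(\Gamma,\mathfrak z(R))$ is killed by $2$, and so vanishes. This proves the claim.

By \eqref{liefib} and lemma \ref{lem:exp}, it follows that $\ac(W_R)\simeq\ac(R)$ for every test ring $W$ and every $R$. The same then holds for $B\ac$. By \eqref{coord}, $B\ac(\De^m_X)\simeq B\ac(X)$ for all $m$, so that $B\ac(\Xinf)\simeq B\ac(X)$. In other words, the integrable connections on any form of $B\hc$ form a contractible space. This applies to the substack $B\pac=X\times B\hc$ of $X\times\mc$. A Bianchi datum on $\pac$ therefore reduces to the choice of $\sigma$ for the constant connection. This is an extension to $X_{(1)}$ of the classifying map $X\to B\hc$ of $\pc$, that is, a connection on $\pc$.
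\fin

\subsection{}
\label{counter}
We end with three examples, which show that the hypotheses made above cannot simply be dropped.

\medskip

{\it i}) \emph{Theorem \ref{th:red} fails in characteristic $2$.} Let $S=\Spec\mathbb F_2$, $X=\mathbb G_m^3$ and $\pc=B\mathbb G_m$. Take $\mu$, $\kc$ and $\ka$ trivial, and
\[\Om:=1+\omega,\qquad\omega:=\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\wedge\frac{dt_3}{t_3}.\]
Equation \eqref{I} says that $\Om$ is invariant under the inversion of $\mathbb G_m$, and holds because $2\omega=0$. Equation \eqref{II} says that $d\omega=0$. Now every connection on $\pc$ is locally trivial, and so is its quadruple. An isomorphism of our quadruple with the trivial one includes an automorphism $1+\alpha$ of $\ka=1$, with $\omega=\pm d\alpha$. The Cartier operator does not kill $\omega$, so there is no such $\alpha$ on any non-empty \'etale open of $X$. By theorem \ref{th:conv}, this quadruple is nevertheless realized on every disc.

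\medskip

{\it ii}) \emph{Theorem \ref{th:gerbe} fails for arbitrary sheaves of groups.} Let $X$ be the affine line over $\mathbb Q$, and $U\subset X$ the subsheaf of those elements which are locally sums of elements of square zero. The two pullbacks of $U$ to $\De^1_X$ agree, so that $U$ descends to $\Xinf$. So do the extension by zero $G$ of $\ZZ/2$ from $U$ to $X$, and the gerbe $BG$. The points $0$ and $t$ with values in $\mathbb Q[t]/(t^3)$ have the same image in $\Xcr$. The first lies in $U$, and the second does not on any non-empty \'etale open. The corresponding groups of sections of $G$ are $\ZZ/2$ and $0$, so $BG$ is not a crystal.

\medskip

{\it iii}) \emph{Theorem \ref{th:gerbe} fails for singular $X$, even with smooth groups.} We use the classical failure of the Poincar\'e lemma at a singularity which is not quasi-homogeneous (compare \cite{Re}). Let $f=x^5+y^5+x^3y^3$, $A=\mathbb Q[[x,y]]/(f_x,f_y)$ and $X=\Spec A$. The associated graded ring of $A$ is $\mathbb Q[x,y]/(x^4,y^4)$, and $xf_x+yf_y=5f+x^3y^3$. Hence $f\neq0$ in $A$, while $df=0$. Let $G$ be affine 3-space over $X$ with the group law
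\[(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+fab').\]
All pullbacks of $f$ to $\De^m_X$ agree, so that $BG$ has an integrable connection. The de Rham stack of $X$ is $\Spec\mathbb Q$, so that crystals on $X$ are constant. But $BG$ is not constant, since $G$ is commutative at the closed point without being commutative.

\end{document}
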